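\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\D_{\mathrm b}}
\newcommand{\Df}{\D^{\mathrm f}}
\newcommand{\Dfb}{\D^{\mathrm f}_{\mathrm b}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\RH}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\LL}{\mathbf{L}\Lambda^{\mathfrak a}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\mathfrak a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\VE}{\operatorname{V}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\NP}{\operatorname{NP}}
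\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cosupp}{\operatorname{co-supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\NN}{\mathbb N}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Non-Finite Loci of Chain Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sather-Wagstaff and Wicklein showed that the derived tensor product with an $\fa$-adically finite complex commutes with uniformly bounded below products, up to an error whose support avoids $\VE(\fa)$. We determine exactly where such errors are supported, for every homologically bounded below complex over a commutative noetherian ring. One countable product detects all of them. We also treat unbounded families and the evaluation morphisms. Over rings of finite Krull dimension we prove that co-support gives the same answer as support; the reason is that large direct sums of copies of a complex have co-support equal to the support of its countable direct power.
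\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In all that follows, $R$ is a commutative noetherian ring and $\fa\subsetneq R$ is an ideal. Complexes are graded homologically and regarded as objects of the derived category $\D(R)$. Further notation is collected in Section~\ref{sec:back}. A complex $M$ and a family of complexes $N=(N_\lambda)$ give rise to a natural morphism
$$\pi_{M,N}\colon M\lt_R\prod_\lambda N_\lambda\longrightarrow\prod_\lambda(M\lt_RN_\lambda).$$
The family is \emph{uniformly bounded below} if some integer $c$ satisfies $\inf(N_\lambda)\geq c$ for all $\lambda$.

Sather-Wagstaff and Wicklein~\cite[Theorem 1.1]{SW} prove that $V\lt_R\pi_{M,N}$ is an isomorphism under three assumptions: $M$ is $\fa$-adically finite, $\supp_R(V)\subseteq\VE(\fa)$, and $N$ is uniformly bounded below. The purpose of this paper is to replace these assumptions by conditions that are both necessary and sufficient.

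For a prime ideal $\p$, call a module $H$ \emph{$\p$-finite} if $sH$ is finitely generated for some $s\in R\ssm\p$. The \emph{non-finite locus} of $M\in\D_+(R)$ is
$$\NF_R(M)=\{\p\in\spec(R)\mid\text{some module $\HH_i((R/\p)\lt_RM)$ is not $\p$-finite}\}.$$
Here is our main result, which is proved as Corollary~\ref{cor:main}.

\begin{thm}\label{thm:A}
For $M\in\D_+(R)$ and $V\in\D(R)$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item One has $\supp_R(V)\cap\NF_R(M)=\emptyset$.
\item The morphism $V\lt_R\pi_{M,N}$ is an isomorphism for every uniformly bounded below family $N$.
\item The morphism $V\lt_R\pi_{M,N}$ is an isomorphism for the one countable family $N=(R,R,R,\ldots)$.
\end{enumerate}
If $R$ has finite Krull dimension, then they are also equivalent to the next one.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{3}
\item The morphism $\RH_R(V,\pi_{M,N})$ is an isomorphism for every uniformly bounded below family $N$.
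\end{enumerate}
\end{thm}

In these terms, the theorem of Sather-Wagstaff and Wicklein says that $\NF_R(M)$ misses $\VE(\fa)$ when $M$ is $\fa$-adically finite. We prove the converse in Corollary~\ref{cor:converse}, and we compute the locus of an $\fa$-adically finite complex in Theorem~\ref{thm:adic}. This gives the sharp form of their result in its original setting.

\begin{thm}\label{thm:B}
Let $M$ be $\fa$-adically finite, and let $V\in\D(R)$. Then $V\lt_R\pi_{M,N}$ is an isomorphism for every uniformly bounded below family $N$ if and only if
$$\supp_R(V)\cap\supp_R(\LL(M))\subseteq\VE(\fa).$$
\end{thm}

General loci are much more varied. As $M$ ranges over $\Db(R)$, the sets $\NF_R(M)$ are precisely the closed sets of the constructible topology; see Proposition~\ref{prop:patch}. The bound on the family can be removed as well. Theorem~\ref{thm:unbounded} does this for every $M\in\D(R)$, and for bounded $M$ it reads as follows.

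\begin{thm}\label{thm:C}
Let $M\in\Db(R)$ and $V\in\D(R)$. Then $V\lt_R\pi_{M,N}$ is an isomorphism for every family $N$ in $\D(R)$ if and only if each $\p\in\supp_R(V)$ satisfies $\p\notin\NF_R(M)$ and $\kappa(\p)\lt_RM\in\Db(R)$.
\end{thm}

Theorem~\ref{thm:eval} shows that $\NF_R(M)$ is also the exact obstruction for the tensor-evaluation, Hom-evaluation, and direct sum morphisms of~\cite[Section 4]{SW}.

The hardest implication in Theorem~\ref{thm:A} is (iv)$\implies$(i). It rests on Section~\ref{sec:sums}, which also yields the next result; see Corollary~\ref{cor:sums}.

\begin{thm}\label{thm:D}
Assume that $R$ has finite Krull dimension, and let $M\in\D_+(R)$. For every sufficiently large set $J$ one has
$\cosupp_R(M^{(J)})=\supp_R(M^{\NN})$.
\end{thm}

Detecting finiteness by means of products is an old idea; see Lenzing~\cite{Le} for modules and Brown~\cite{Br} for resolutions. The cases of Theorems~\ref{thm:A} and~\ref{thm:C} in which $\supp_R(V)$ is Zariski closed essentially amount to such classical criteria, applied to Koszul homology. That case of Theorem~\ref{thm:C} is also close to the descriptions of dualizable torsion complexes by Benson, Iyengar, Krause, and Pevtsova~\cite{BIKP} and by Balmer and Sanders~\cite{BS}. The present results differ in allowing an arbitrary support and in treating co-support. Our $\p$-finite modules are the $S$-finite modules of Anderson and Dumitrescu~\cite{AD} for $S=R\ssm\p$. Qi, Zhang, and Zhao~\cite[Lemma 4.1]{QZZ} deduce $S$-finiteness of a module from a condition on arbitrary products, and this is a precursor of the implication (ii)$\implies$(i). The set-theoretic method of Section~\ref{sec:sums} is adapted from \v S\v tov\'\i\v cek and Trlifaj~\cite{ST}. Related results on direct sums, for Ext-orthogonality to all flat modules, are due to \v Saroch and \v S\v tov\'\i\v cek~\cite{SS}.

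\section{Background}\label{sec:back}

\subsection*{Derived Categories}
The subscripts in $\D_+(R)$, $\D_-(R)$, and $\Db(R)$ indicate homology that is bounded below, bounded above, and bounded. The superscript in $\Df(R)$ indicates degreewise finitely generated homology. We write $\shift$ for the shift, and $X^{(J)}$ and $X^J$ for the direct sum and product of copies of $X$ indexed by $J$. The soft truncations $\tau_{\leq n}X$ and $\tau_{>n}X$ retain the homology in the indicated degrees. A complex is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projective modules. The subscript $R$ is often dropped.

\subsection*{Koszul Complexes}
Fix a finite generating sequence for each ideal $\fb$, and let $K(\fb)$ be the Koszul complex on it. This complex is self-dual up to a shift, and its homology is annihilated by $\fb$. If $X$ is a complex of $R/\fb$-modules, then $K(\fb)\otimes X$ is a finite direct sum of shifts of $X$, one of which is $X$.

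\subsection*{Support and Co-support}
Set $\kappa(\p)=R_\p/\p R_\p$. Following Foxby~\cite{Fo} and Benson, Iyengar, and Krause~\cite{BIK}, put
$$\supp(X)=\{\p\mid\kappa(\p)\lt X\not\simeq0\},\qquad
\cosupp(X)=\{\p\mid\RH(\kappa(\p),X)\not\simeq0\}.$$

\begin{fact}\label{fact:supp}
Let $X,Y\in\D(R)$. By~\cite[Fact 2.4]{SW} and~\cite[Proposition 4.7]{SW0}, the sets $\supp(X)$ and $\cosupp(X)$ have the same maximal elements, they are empty only for $X\simeq0$, and
$$\supp(X\lt Y)=\supp(X)\cap\supp(Y),\qquad\cosupp(\RH(X,Y))=\supp(X)\cap\cosupp(Y).$$
We use two consequences.
\begin{enumerate}[(a)]
\item Let $f$ be a morphism with cone $C$. Then $V\lt f$, $\RH(V,f)$, and $\RH(f,U)$ are isomorphisms if and only if, respectively, the sets $\supp(V)\cap\supp(C)$, $\supp(V)\cap\cosupp(C)$, and $\cosupp(U)\cap\supp(C)$ are empty.
\item Since $\supp(K(\p)_\p)=\{\p\}$, one has
\begin{align*}
\p\notin\supp(X)&\iff(K(\p)\otimes X)_\p\simeq0,\\
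\p\notin\cosupp(X)&\iff\RH(R_\p,K(\p)\otimes X)\simeq0.
\end{align*}
\end{enumerate}
\end{fact}

\subsection*{Adic Finiteness}
Write $\RG$ and $\LL$ for derived $\fa$-torsion and derived $\fa$-adic completion, and $\widehat R$ for the $\fa$-adic completion of $R$. A complex $M\in\Db(R)$ is \emph{$\fa$-adically finite} if $\supp(M)\subseteq\VE(\fa)$ and $K(\fa)\otimes M\in\Df(R)$.

\begin{fact}\label{fact:adic}
If $M$ is $\fa$-adically finite, then $\LL(M)$ lies in $\Dfb(\widehat R)$ by~\cite[Theorem 1.3]{SW0}, and $M\simeq\RG(\LL(M))$ by Greenlees--May duality~\cite{AJL}.
\end{fact}

\subsection*{Products and Limits}
For a semi-projective resolution $F\to M$, let $\Delta(M,N)$ be the mapping cone of the chain map $F\otimes\prod N_\lambda\to\prod(F\otimes N_\lambda)$, which represents $\pi_{M,N}$. Let $\underline R$ denote the constant family $(R)_{n\in\NN}$.

\begin{fact}\label{fact:Delta}
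\begin{enumerate}[(a)]
\item By construction, $\Delta(-,N)$ is an exact $R$-linear functor on $\D(R)$. For perfect $P$ one has $\Delta(P,N)\simeq0$ and $\Delta(P\lt M,N)\simeq P\lt\Delta(M,N)$.
\item Assume that $\inf(N_\lambda)\geq c$ for all $\lambda$. Then $\inf\Delta(M,N)\geq\inf(M)+c$. If $M\in\Df_+(R)$, then $\Delta(M,N)\simeq0$ by~\cite[Lemma 4.5]{SW}.
\item Set $H=\HH_i(M)$. As $R^\NN$ is flat, $\HH_i(\pi_{M,\underline R})$ is the natural map $H\otimes R^\NN\to H^\NN$. Its image consists of the sequences that lie in a finitely generated submodule of $H$. It is bijective if $H$ is finitely generated, and it is not surjective otherwise.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:lim}
\begin{enumerate}[(a)]
\item If $R$ has finite Krull dimension, then every flat $R$-module has finite projective dimension~\cite{Je,RG}.
\item A tower $(T_k)_{k\in\NN}$ of abelian groups satisfies the Mittag-Leffler condition if and only if $\varprojlim^1T_k^{(\NN)}=0$, by Emmanouil~\cite{Em}. If it does and $\varprojlim T_k=0$, then $T_l\to T_0$ is zero for $l\gg0$, since the stable images form a tower of surjections with zero limit.
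\end{enumerate}
\end{fact}

\section{Koszul Homology}\label{sec:koszul}

This section records the basic properties of $\p$-finiteness. Fix a prime ideal $\p$, and call a module \emph{$\p$-null} if it is annihilated by some element of $R\ssm\p$.

\begin{lem}\label{lem:serre}
\begin{enumerate}[\rm(a)]
\item The class of $\p$-finite modules is closed under submodules, quotients, and extensions. A $\p$-finite module $H$ with $H_\p=0$ is $\p$-null.
\item If $X\in\D_+(R)$ has $\p$-finite homology modules and $L\in\Df_+(R)$, then $L\lt X$ has $\p$-finite homology modules.
\item For $M\in\D_+(R)$, one has $\p\notin\NF(M)$ if and only if every homology module of $K(\p)\otimes M$ is $\p$-finite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only extensions require an argument. Let $H'\subseteq H$, with $sH'$ and $t(H/H')$ finitely generated and $s,t\notin\p$. Then $tH\subseteq F+H'$ for some finitely generated $F$, so $stH\subseteq F+sH'$.

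(b) Represent $L$ by a bounded below complex of finitely generated free modules. The spectral sequence starting from $L_i\otimes\HH_j(X)$ has finitely many nonzero terms in each total degree, and these are $\p$-finite. Now apply (a).

(c) Let $\p\notin\NF(M)$. Part (b), applied over $R/\p$, shows that
$L\lt_RM\simeq L\lt_{R/\p}((R/\p)\lt_RM)$
has $\p$-finite homology modules for each finitely generated $R/\p$-module $L$. The complex $K(\p)$ is built from finitely many shifts of such modules, so the same holds for $K(\p)\otimes M$. The converse follows from (b), because $(R/\p)\lt M$ is a summand of $(R/\p)\lt(K(\p)\otimes M)$.
\end{proof}

\begin{lem}\label{lem:null}
Let $X\in\D(R)$. If every homology module of $K(\p)\otimes X$ is $\p$-null, then $\p\notin\supp(X)\cup\cosupp(X)$.
\end{lem}

\begin{proof}
Set $G=K(\p)\otimes X$. Clearly $G_\p\simeq0$. Each complex $\RH(R_\p,\HH_n(G))$ vanishes, since some element of $R$ acts on it both invertibly and as zero. Hence the morphisms $\tau_{\leq n}G\to\tau_{\leq n-1}G$ become isomorphisms under $\RH(R_\p,-)$. Since $\sup\RH(R_\p,\tau_{\leq n}G)\leq n$ for all $n$, all of these complexes vanish. As $G$ is the homotopy limit of the $\tau_{\leq n}G$, we get $\RH(R_\p,G)\simeq0$. Now use Fact~\ref{fact:supp}(b).
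\end{proof}

\begin{lem}\label{lem:functor}
Let $T\colon\Db(R)\to\D(R)$ be an exact $R$-linear functor, of either variance, that vanishes on finitely generated modules. If $X\in\Db(R)$ has $\p$-finite homology modules, then $\HH(T(X))$ is $\p$-null.
\end{lem}

\begin{proof}
The class of complexes satisfying the conclusion is closed under shifts and cones. It contains the finitely generated modules and, by $R$-linearity, the $\p$-null modules. A $\p$-finite module $H$ is an extension of the $\p$-null module $H/sH$ by the finitely generated module $sH$, so the class contains $X$.
\end{proof}

The next lemma is due to Bass~\cite{Ba}. We give a short proof for completeness.

\begin{lem}\label{lem:bass}
Every family of ideals of $R$ has a countable subfamily with the same intersection.
\end{lem}

\begin{proof}
It suffices to show that finitely generated modules have no strictly descending chains of submodules indexed by $\omega_1$. This property is preserved by extensions. By prime filtrations and noetherian induction, we need only prove it for the module $R$, where $R$ is a domain whose proper quotients have the property.

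Suppose that $(I_\alpha)_{\alpha<\omega_1}$ is a strictly descending chain of ideals; these are nonzero. Choose $\alpha_0<\alpha_1<\cdots$ so that, for all $k$ and $n$, the ideal $I_\alpha+I_{\alpha_k}^n$ is independent of $\alpha\geq\alpha_{k+1}$. Set $I=\bigcap_kI_{\alpha_k}$, which contains $I_\beta$ for $\beta=\sup_k\alpha_k$. For each maximal ideal $\m\supseteq I_{\alpha_k}$, Krull's intersection theorem gives $(I_{\alpha_{k+1}})_\m=(I_\beta)_\m=I_\m$. An associated prime $(I:x)$ of $R/I$ lies in the proper ideal $(I_{\alpha_k}:x)$ for large $k$, hence in such a maximal ideal. Thus, for large $k$, the submodule $I_{\alpha_k}/I\subseteq R/I$ vanishes at all associated primes of $R/I$. It is then zero, which contradicts strict descent.
\end{proof}

\begin{lem}\label{lem:countable}
If every countably generated submodule of a module $H$ is $\p$-finite, then $H$ is $\p$-finite.
\end{lem}

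\begin{proof}
The hypothesis rules out a strictly increasing sequence of finitely generated $R_\p$-submodules of $H_\p$. So there is a finitely generated $F\subseteq H$ with $(H/F)_\p=0$. By Lemma~\ref{lem:bass}, some countably generated submodule $T\subseteq H/F$ has the same annihilator as $H/F$. The module $T$ is $\p$-finite and $T_\p=0$, so it is $\p$-null. Hence $sH\subseteq F$ for some $s\notin\p$.
\end{proof}

\section{Co-support of Direct Sums}\label{sec:sums}

We now prove Theorem~\ref{thm:D}. The main step, Proposition~\ref{prop:decon}, is a version for complexes of the reduction to countable modules in~\cite{ST}. It combines the lemmas of Eklof and Hill (see~\cite{GT}), an argument of Eklof and Fuchs~\cite{EF}, and Shelah's proof of singular compactness~\cite{Sh,Ek}. We need it in a form not tied to a cotorsion pair, so we give the whole proof.

\begin{notn}\label{notn:based}
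Fix a complex $C$ with $C_i=0$ for $i\ll0$. A \emph{based complex} is a bounded complex $P$ of free modules together with a homogeneous basis $E$. A subset $A\subseteq E$ is \emph{closed} if it spans a subcomplex $P_A$. Every element of $E$ lies in a finite closed set. For closed sets $A\subseteq B$, write $B/A$ for the based complex $P_B/P_A$. It depends only on the set $B\ssm A$.

Set $h^j(P,G)=\HH_{-j}(\Hom(P,G))$. Call $P$ \emph{$n$-good} if $h^j(P,C^{(J)})=0$ for all $j\geq n$ and all sets $J$. Call $P$ \emph{$n$-filtered} if there is a continuous well-ordered chain of closed sets $E_\alpha$, from $\emptyset$ to $E$, such that each $E_{\alpha+1}/E_\alpha$ is $n$-good with countable basis. Given such a chain, the sets $E_{\alpha+1}\ssm E_\alpha$ are its \emph{blocks}, and a closed set is \emph{saturated} if it is a union of blocks. Unions of saturated sets are saturated.
\end{notn}

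\begin{lem}\label{lem:hill}
Let $P$ be $n$-filtered, with a fixed chain $(E_\alpha)$.
\begin{enumerate}[\rm(a)]
\item The complex $P$ is $n$-good.
\item Each $X\subseteq E$ lies in a saturated set of cardinality at most $|X|+\aleph_0$.
\item If $A\subseteq B$ are saturated, then $B/A$ is $n$-filtered.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f\in\Hom(P,C^{(J)})$ be a cycle of degree $-j$, with $j\geq n$. We construct compatible maps $g_\alpha$ on $P_{E_\alpha}$ with $\partial g_\alpha=f$ on $P_{E_\alpha}$, taking unions at limits. Given $g_\alpha$, extend it arbitrarily to a map $g'$ on $P_{E_{\alpha+1}}$. Then $f-\partial g'$ induces a cycle on $E_{\alpha+1}/E_\alpha$, which is a boundary $\partial g''$. Set $g_{\alpha+1}=g'+g''$.

(b) Alternately enlarge $X$ to a closed set and to a union of blocks, $\omega$ times.

(c) Each step of the chain $A\cup(B\cap E_\alpha)$ adds either nothing or one block.
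\end{proof}

\begin{prop}\label{prop:decon}
Every $n$-good based complex is $n$-filtered.
\end{prop}

\begin{proof}
Fix $d$, and consider based complexes concentrated in degrees at most $d$. For $n\gg0$ all of them are $n$-good for degree reasons. They are then $n$-filtered, as one sees by well-ordering a basis by degree. We use descending induction on $n$, and for fixed $n$ we use induction on $\mu=|E|$. The case of countable $E$ is trivial, so let $\mu$ be uncountable.

Let $P$ be $n$-good. It is $(n+1)$-good, hence $(n+1)$-filtered. Fix a chain showing this; the word ``saturated'' refers to that chain. By Lemma~\ref{lem:hill}, the complex $B/A$ is $(n+1)$-good whenever $A\subseteq B$ are saturated. The long exact sequence for $h^*$ therefore gives the following.
\begin{itemize}
\item[$(*)$] If $A\subseteq B\subseteq B'$ are saturated and $B'/A$ is $n$-good, then so is $B/A$. In particular, $P_B$ is $n$-good for every saturated $B$.
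\end{itemize}

\emph{Claim.} Let $\rho$ be a regular uncountable cardinal, and let $(A_\alpha)_{\alpha<\rho}$ be a continuous increasing chain of saturated sets, each of cardinality less than $\rho$. Then the set $S=\{\alpha\mid A_{\alpha+1}/A_\alpha\text{ is not $n$-good}\}$ is not stationary in $\rho$.

For $\alpha\in S$, choose a direct sum $G_\alpha$ of copies of $C$ and a cycle $z_\alpha$ representing a nonzero class in $h^n(A_{\alpha+1}/A_\alpha,G_\alpha)$. For $\alpha\notin S$, set $G_\alpha=0$ and $z_\alpha=0$. Write $G_{<\alpha}=\bigoplus_{\gamma<\alpha}G_\gamma$. We construct compatible cycles $f_\alpha\in\Hom(P_{A_\alpha},G_{<\alpha})$ of degree $-n$, starting with $f_0=0$ and taking unions at limits. Since $h^{n+1}(A_{\alpha+1}/A_\alpha,G_{<\alpha})=0$, the cycle $f_\alpha$ extends to a cycle $f'\in\Hom(P_{A_{\alpha+1}},G_{<\alpha})$. Set $f_{\alpha+1}=f'+z_\alpha$.

The union of the $f_\alpha$ is a cycle $f\in\Hom(P_B,G_{<\rho})$, where $B=\bigcup_\alpha A_\alpha$. By $(*)$ we have $f=\partial g$ for some $g$. The $\alpha$ with $g(P_{A_\alpha})\subseteq G_{<\alpha}$ contain a closed unbounded subset of $\rho$, by regularity and continuity. For such an $\alpha$, the $G_\alpha$-component of $g$ vanishes on $P_{A_\alpha}$, and its boundary on $P_{A_{\alpha+1}}$ is $z_\alpha$. Thus $\alpha\notin S$, and the claim is proved.

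\emph{Case 1: $\mu$ is regular.} Write $E$ as the union of a continuous chain $(A_\alpha)_{\alpha<\mu}$ of saturated sets of cardinality less than $\mu$. Call $A_\alpha$ bad if $A_\beta/A_\alpha$ fails to be $n$-good for some $\beta>\alpha$. By $(*)$, it then fails for all larger $\beta$. After passing to a closed unbounded subchain and reindexing, we may assume that badness is always witnessed by $\beta=\alpha+1$. By the claim, a further closed unbounded subchain has no bad members. Its first member and its consecutive quotients are $n$-good of cardinality less than $\mu$, so they are $n$-filtered by induction. Concatenating these filtrations shows that $P$ is $n$-filtered.

\emph{Case 2: $\mu$ is singular.} For regular uncountable $\rho$, call a saturated set $A$ \emph{$\rho$-pure} if $|A|<\rho$ and $B/A$ is $n$-good for all saturated $B\supseteq A$ with $|B|<\rho$. Every subset of $E$ of cardinality less than $\rho$ lies in a $\rho$-pure set. Indeed, otherwise one could build a chain as in the claim with $S=\rho$.

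Let $\nu$ be the cofinality of $\mu$. Choose a continuous increasing sequence of cardinals $(\mu_i)_{i<\nu}$ with $\nu\leq\mu_0$ and supremum $\mu$. Write $E=\bigcup_{i<\nu}X^i$ with $|X^i|=\mu_i$. By recursion on $k\in\NN$, simultaneously for all $i<\nu$, we choose $\mu_i^+$-pure sets
$$X^i\subseteq A^i_0\subseteq A^i_1\subseteq\cdots.$$
Set $A^i_{-1}=\emptyset$. Once $A^i_k$ is chosen, the complex $A^i_k/A^i_{k-1}$ is $n$-good, by purity or by $(*)$, and so it is $n$-filtered by induction. Fix a chain showing this, and call its blocks \emph{$i$-blocks}. Also fix an enumeration $A^i_k=\{a^i_{k,\xi}\mid\xi<\mu_i\}$. We require $A^i_{k+1}$ to contain $A^i_k$ and
\begin{enumerate}[(1)]
\item the elements $a^j_{k,\xi}$ for all $j<\nu$ and $\xi<\min(\mu_i,\mu_j)$, and
\item every $(i+1)$-block contained in $A^{i+1}_k$ that meets $A^i_k$.
\end{enumerate}
This is possible because at most $\mu_i$ elements are involved.

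Set $A^i=\bigcup_kA^i_k$. Then $P_{A^i}$ is $n$-filtered, with the $i$-blocks as blocks. By (1), the chain $(A^i)_{i<\nu}$ is increasing. It is also continuous: if $j$ is a limit and $\xi<\mu_j$, then $\xi<\mu_i$ for some $i<j$, so $a^j_{k,\xi}\in A^i$. By (2), the closed set $A^i$ is a union of $(i+1)$-blocks, so $A^{i+1}/A^i$ is $n$-filtered by Lemma~\ref{lem:hill}(c). Since $E=\bigcup_iA^i$, concatenation completes the proof.
\end{proof}

The use of the Mittag-Leffler condition in the next proof follows an idea of Bazzoni and Herbera~\cite{BH}.

\begin{thm}\label{thm:sums}
Let $\p$ be a prime ideal with $\pd_R(R_\p)<\infty$, and let $C\in\D_+(R)$. If $\RH(R_\p,C^{(J)})\simeq0$ for every set $J$, then every module $\HH_i(C)$ is $\p$-null.
\end{thm}

\begin{proof}
We may assume that $C_i=0$ for $i\ll0$. Let $\epsilon\colon P\to R_\p$ be a free resolution of finite length, with a chosen basis, and pick $e\in P_0$ with $\epsilon(e)=1$. Fix $i$. By hypothesis $P$ is $(-i)$-good. Proposition~\ref{prop:decon} and Lemma~\ref{lem:hill} provide a countable closed set $A$ such that $e\in P_A$ and $P_A$ is $(-i)$-good.

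Write $P_A$ as the union of subcomplexes $P^0\subseteq P^1\subseteq\cdots$ spanned by finite closed sets, with $e\in P^0$. Set $T_k=h^{-i}(P^k,C)$, so that $h^{-i}(P^k,C^{(\NN)})=T_k^{(\NN)}$. The Milnor exact sequences show that $\varprojlim T_k$ is a quotient of $h^{-i}(P_A,C)=0$, and that $\varprojlim^1T_k^{(\NN)}$ embeds in $h^{1-i}(P_A,C^{(\NN)})=0$. By Fact~\ref{fact:lim}(b), the map $T_l\to T_0$ is zero for some $l$. Hence the chain map $e\colon R\to P^l$ induces the zero map $T_l\to h^{-i}(R,C)=\HH_i(C)$.

As $\HH_0(P^l)$ is finitely presented, the restriction of $\epsilon$ to $P^l$ has the form $g/s$ for a chain map $g\colon P^l\to R$ and some $s\notin\p$. The element $u=g(e)$ satisfies $u/s=1$ in $R_\p$, so $u\notin\p$. Multiplication by $u$ on $R$ factors through $e\colon R\to P^l$, and therefore $u\HH_i(C)=0$.
\end{proof}

\begin{cor}\label{cor:sums}
Assume that $\dim(R)<\infty$, and let $M\in\D_+(R)$. For all sufficiently large sets $J$, one has
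$$\cosupp(M^{(J)})=\supp(M^\NN)=\{\p\mid\text{some $\HH_i(K(\p)\otimes M)$ is not $\p$-null}\}.$$
\end{cor}

\begin{proof}
A prime outside the third set lies outside the other two, by Lemma~\ref{lem:null}. Suppose that $H=\HH_i(K(\p)\otimes M)$ is not $\p$-null. By Lemma~\ref{lem:bass}, some element of $H^\NN$ has the same annihilator as $H$. So $(H^\NN)_\p\neq0$ and $\p\in\supp(M^\NN)$. Theorem~\ref{thm:sums}, with Facts~\ref{fact:supp}(b) and~\ref{fact:lim}(a), gives a set $J_\p$ such that $\p\in\cosupp(M^{(J_\p)})$. Any $J$ at least as large as all the $J_\p$ will do.
\end{proof}

\section{Induced Isomorphisms}\label{sec:iso}

Here we prove Theorems~\ref{thm:A} and~\ref{thm:C}, and then turn to the other natural morphisms. We start with the support and co-support of the cone of $\pi_{M,N}$.

\begin{thm}\label{thm:main}
Let $M\in\D_+(R)$.
\begin{enumerate}[\rm(a)]
\item For each uniformly bounded below family $N$, both $\supp(\Delta(M,N))$ and $\cosupp(\Delta(M,N))$ are contained in $\NF(M)$.
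\item One has $\supp(\Delta(M,\underline R))=\NF(M)$.
\item If $\p\in\NF(M)$ and $\pd_R(R_\p)<\infty$, then $\p\in\cosupp(\Delta(M,N))$ for some family $N$ of $R/\p$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\p\notin\NF(M)$. The complex $X=K(\p)\otimes M$ has $\p$-finite homology modules by Lemma~\ref{lem:serre}(c). Fix $j$. For $n\gg0$, Fact~\ref{fact:Delta}(b) gives $\HH_j(\Delta(\tau_{>n}X,N))=0$, so $\HH_j(\Delta(X,N))$ embeds in $\HH_j(\Delta(\tau_{\leq n}X,N))$. The latter module is $\p$-null by Lemma~\ref{lem:functor}. Since $\Delta(X,N)\simeq K(\p)\otimes\Delta(M,N)$, Lemma~\ref{lem:null} applies.

(b) Let $\p\notin\supp(\Delta(M,\underline R))$, and set $X=K(\p)\otimes M$ and $H=\HH_i(X)$. By Fact~\ref{fact:supp}(b), the morphism $\pi_{X,\underline R}$ becomes an isomorphism at $\p$. So, by Fact~\ref{fact:Delta}(c), for each sequence $(h_n)$ in $H$ there is an $s\notin\p$ such that all the $sh_n$ lie in one finitely generated submodule. This says that every countably generated submodule of $H$ is $\p$-finite. Lemmas~\ref{lem:countable} and~\ref{lem:serre}(c) give $\p\notin\NF(M)$. The other inclusion is in (a).

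(c) Set $D=R/\p$, $Q=\kappa(\p)$, and $X=D\lt_RM$. As $Q\simeq D\lt_RR_\p$, we have $\pd_D(Q)<\infty$. For a family $N$ of $D$-modules, $\Delta(M,N)$ is the complex $\Delta(X,N)$ formed over $D$, and it is a summand of $K(\p)\otimes_R\Delta(M,N)$. Suppose that the assertion fails. Fact~\ref{fact:supp}(b) and adjointness then give
\begin{equation}\tag{$\dagger$}
\RH_D(Q,\Delta(X,N))\simeq0\qquad\text{for every family $N$ of $D$-modules.}
\end{equation}
From now on we work over $D$.

For $N=(Q)_{n\in\NN}$, the complex $\Delta(X,N)$ consists of $Q$-vector spaces, so it vanishes by $(\dagger)$. Fact~\ref{fact:Delta}(c), applied over $Q$, shows that each $\HH_i(X)$ has finite rank $r_i$. Choosing cycles, we obtain a morphism $\bigoplus_i\shift^iD^{r_i}\to X$ whose cone $C\in\D_+(D)$ satisfies $Q\otimes C\simeq0$. By Fact~\ref{fact:Delta}(b), we have $\Delta(C,N)\simeq\Delta(X,N)$ for families of modules. Consider the exact functor
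$$\Phi(L)=\RH_D(Q,C\lt_DL).$$
It vanishes on complexes of $Q$-vector spaces and on modules with nonzero annihilator. By $(\dagger)$, it preserves products of modules.

We claim that $\Phi(F)\simeq0$ for each free module $F=D^{(J)}$. Let $\mathcal T$ be the thick subcategory of all $T\in\D(D)$ with $\Phi(\RH_D(T,F))\simeq0$. It contains $Q$. It also contains every module $\bigoplus_\lambda D/s_\lambda D$ with all $s_\lambda\neq0$, since
$$\RH_D\Bigl(\bigoplus_\lambda D/s_\lambda D,\,F\Bigr)\simeq\shift^{-1}\prod_\lambda F/s_\lambda F.$$
Starting from the torsion module $T_0=Q/D$, choose exact sequences
$$0\to T_{k+1}\to U_k\to T_k\to0$$
in which each $U_k$ is a direct sum of this kind. The cone of the composite connecting morphism $T_0\to\shift^kT_k$ is built from shifts of $U_0,\ldots,U_{k-1}$, so it lies in $\mathcal T$. This morphism is zero for $k>\pd_D(T_0)$, and then $\shift T_0$ is a summand of its cone. Thus $Q/D\in\mathcal T$. Consequently $D\in\mathcal T$, which is the claim.

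We have shown that $\RH_D(Q,C^{(J)})\simeq0$ for all $J$. By Theorem~\ref{thm:sums}, applied to the zero ideal of $D$, each $\HH_i(C)$ has nonzero annihilator in $D$. The exact sequence $D^{r_i}\to\HH_i(X)\to\HH_i(C)$ now shows that each $\HH_i(X)$ is $\p$-finite. This contradicts $\p\in\NF(M)$.
\end{proof}

\begin{cor}\label{cor:main}
Theorem~\ref{thm:A} holds. Moreover, for $M\in\D_+(R)$ and $U\in\D(R)$, the morphism $\RH(\pi_{M,N},U)$ is an isomorphism for every uniformly bounded below family $N$ if and only if $\cosupp(U)\cap\NF(M)=\emptyset$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Facts~\ref{fact:supp}(a) and~\ref{fact:lim}(a).
\end{proof}

\begin{disc}
In Theorem~\ref{thm:A}, finite Krull dimension is used only for (iv)$\implies$(i), and only to ensure that $\pd_R(R_\p)<\infty$. It is not needed when $\supp(V)$ is closed under specialization, for then the statement about maximal elements in Fact~\ref{fact:supp} shows that (ii) and (iv) are equivalent. We do not know whether it can be omitted in general.
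\end{disc}

Next we drop all boundedness assumptions.

\begin{defn}
A complex $M\in\D(R)$ is \emph{$\p$-perfect} if there are an exact triangle $P\to K(\p)\otimes M\to C\to$ with $P$ perfect and an element $s\notin\p$ that annihilates $\HH(C\lt L)$ for every perfect complex $L$. Let $\NP(M)$ be the set of primes $\p$ for which $M$ is not $\p$-perfect.
\end{defn}

In view of Fact~\ref{fact:supp}(a), the following result contains Theorem~\ref{thm:C}.

\begin{thm}\label{thm:unbounded}
Let $M\in\D(R)$, and let $N$ range over all families in $\D(R)$.
\begin{enumerate}[\rm(a)]
\item One has $\bigcup_N\cosupp(\Delta(M,N))\subseteq\bigcup_N\supp(\Delta(M,N))=\NP(M)$.
\item If $M\in\Db(R)$, then
$$\NP(M)=\NF(M)\cup\{\p\mid\kappa(\p)\lt M\notin\Db(R)\}.$$
If in addition $\dim(R)<\infty$, then the inclusion in {\rm(a)} is an equality.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\p$, and set $X=K(\p)\otimes M$ and $W=\bigoplus_i\HH_i(\kappa(\p)\lt M)$. We begin with two observations.

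First, let $N$ be the countable constant family on the complex that has $\kappa(\p)$ in every degree and zero differential. Then $\Delta(M,N)$ is a complex of $\kappa(\p)$-vector spaces, and $\HH_0(\pi_{M,N})$ is the natural map $W\otimes_{\kappa(\p)}\kappa(\p)^\NN\to W^\NN$. So if $W$ is infinite-dimensional, then $\p$ lies in both the support and the co-support of $\Delta(M,N)$.

Second, suppose that $W$ is finite-dimensional. Since $K(\p)_\p$ is built from finitely many shifts of $\kappa(\p)$, we have $X_\p\in\Dfb(R_\p)$. Also $\kappa(\p)\lt X$ has bounded homology, so $X_\p$ is perfect over $R_\p$. Clearing denominators in a finite free model gives a perfect $R$-complex $P$ with $P_\p\simeq X_\p$. As $\Hom_{\D(R)}(P,X)_\p\cong\Hom_{\D(R_\p)}(P_\p,X_\p)$, there is an exact triangle
\begin{equation}\tag{$\ddagger$}
P\to X\to C\to\qquad\text{with $P$ perfect and $C_\p\simeq0$.}
\end{equation}

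(a) Suppose that $M$ is $\p$-perfect, with $C$ and $s$ as in the definition. Every complex has a semi-free resolution, which is a directed union of finite free subcomplexes. So $s$ annihilates $\HH(C\lt L)$ for every $L\in\D(R)$. Hence $s^2$ annihilates the homology of $\Delta(C,N)\simeq K(\p)\otimes\Delta(M,N)$ for every $N$. By Lemma~\ref{lem:null}, the prime $\p$ lies in neither union.

Conversely, suppose that $\p\notin\supp(\Delta(M,N))$ for all $N$. By the two observations we have a triangle $(\ddagger)$. For each $N$, the complexes $\Delta(C,N)\simeq\Delta(X,N)$ and $C\lt\prod N_\lambda$ vanish at $\p$. Hence so does the module $\prod_\lambda\HH_0(C\lt N_\lambda)$. Let $\lambda$ run through the pairs $(L,z)$, where $L$ belongs to a set of representatives of the perfect complexes and $z\in\HH_0(C\lt L)$, and set $N_{(L,z)}=L$. The element whose $(L,z)$-component is $z$ is annihilated by some $s\notin\p$. Since shifts of perfect complexes are perfect, this $s$ shows that $M$ is $\p$-perfect.

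(b) The inclusion $\supseteq$ follows from (a), Theorem~\ref{thm:main}(b), and the first observation. Let $\p$ lie outside the right-hand side. Then $W$ is finite-dimensional, so we have a triangle $(\ddagger)$. The complex $C$ is bounded, and its homology modules are $\p$-finite and vanish at $\p$. Thus some $t\notin\p$ annihilates $\HH(C)$. By the truncation triangles, one fixed power of $t$ annihilates $\HH(C\lt L)$ for all $L$, so $M$ is $\p$-perfect. The last assertion follows from Theorem~\ref{thm:main}(c) and the first observation.
\end{proof}

The section ends with sharp versions of results in~\cite[Theorems 4.1, 4.2, and 4.8]{SW}.

\begin{thm}\label{thm:eval}
Let $M\in\Db(R)$, and consider the natural morphisms
\begin{align*}
\sigma&\colon\textstyle\bigoplus_\lambda\RH(M,N_\lambda)\to\RH(M,\bigoplus_\lambda N_\lambda)
&&\text{with }\textstyle\sup_\lambda\sup(N_\lambda)<\infty,\\
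\omega&\colon\RH(M,Y)\lt Z\to\RH(M,Y\lt Z)
&&\text{with $Y\in\D_-(R)$, $\fd(Z)<\infty$,}\\
\theta&\colon M\lt\RH(Y,Z)\to\RH(\RH(M,Y),Z)
&&\text{with $Y\in\D_-(R)$, $\id(Z)<\infty$.}
\end{align*}
For each of the three types, the union of the supports of the cones of all morphisms of that type is $\NF(M)$. The co-supports of these cones are contained in $\NF(M)$.
\end{thm}

\begin{proof}
Represent $Y$ and the $N_\lambda$ by complexes that vanish above a fixed degree. Represent $Z$ by a bounded complex of flat modules for $\omega$, and of injective modules for $\theta$. Replacing $M$ by a semi-projective resolution $F$ turns each morphism into a chain map natural in $F$. Its mapping cone defines an exact $R$-linear functor $T$ of $M$, and $T(K(\p)\otimes M)$ is a shift of $K(\p)\otimes T(M)$. If $F$ is a bounded below complex of finitely generated free modules, then only finitely many $F_i$ contribute to each degree, and the chain map is bijective. So $T$ vanishes on finitely generated modules. Lemmas~\ref{lem:serre}(c), \ref{lem:functor}, and~\ref{lem:null} show that the support and co-support of $T(M)$ lie in $\NF(M)$.

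Now let $\p\in\NF(M)$, and set $X=K(\p)\otimes M$. By Fact~\ref{fact:supp}(b), it suffices to find a morphism of each type, with $X$ in place of $M$, that is not an isomorphism at $\p$. Choose $H=\HH_i(X)$ that is not $\p$-finite. By Lemma~\ref{lem:countable}, there are finitely generated submodules $H_0\subseteq H_1\subseteq\cdots\subseteq H$ whose union $H'$ is not $\p$-finite. Let $E$ be an injective module containing every $H'/H_n$, and set $Y=E^{(\NN)}$, which is injective too. The natural map $H'\to\bigoplus_nH'/H_n\subseteq Y$ extends to a map $f\colon H\to Y$. Consider the submodule $G=\Hom(H,E)^{(\NN)}$ of $\Hom(H,Y)$. If $sf\in G$, then $sH'\subseteq H_n$ for some $n$, so $s\in\p$. Hence
$$(\Hom(H,Y)/G)_\p\neq0.$$
The inclusion of $G$ is $\HH_{-i}(\sigma)$ for the constant family $(E)_{n\in\NN}$. This settles $\sigma$, and also $\omega$, since this $\sigma$ is $\omega$ for the pair $(E,R^{(\NN)})$.

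For $\theta$, use the above $Y$, and let $Z$ be the injective hull of $R/\p$. Since $\Hom(Y,Z)$ is flat, $\HH_i(\theta)$ is the evaluation map $H\otimes\Hom(Y,Z)\to\Hom(\Hom(H,Y),Z)$. By the last display, there is a nonzero map $\varphi\colon\Hom(H,Y)\to Z$ that vanishes on $G$. Suppose that $s\varphi$ is in the image of $\HH_i(\theta)$ for some $s\notin\p$. Then $s\varphi(g)$ depends only on the values of $g$ on a fixed finite subset of $H$. Every $g$ agrees on that subset with an element of $G$, so $s\varphi=0$. This is impossible, as $s$ acts invertibly on $Z$.
\end{proof}

\section{Adic Finiteness and Non-Finite Loci}\label{sec:adic}

We finish by computing some loci. The first result recovers~\cite[Theorem 1.1]{SW} and supplies its converse.

\begin{cor}\label{cor:converse}
For $M\in\D_+(R)$, one has $\VE(\fa)\cap\NF(M)=\emptyset$ if and only if $K(\fa)\otimes M\in\Df(R)$. In particular, a complex $M\in\Db(R)$ with $\supp(M)\subseteq\VE(\fa)$ is $\fa$-adically finite if and only if $K(\fa)\otimes\pi_{M,\underline R}$ is an isomorphism.
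\end{cor}

\begin{proof}
Set $X=K(\fa)\otimes M$. By Theorem~\ref{thm:A}, the intersection is empty if and only if $K(\fa)\otimes\pi_{M,\underline R}$ is an isomorphism. This morphism is identified with $\pi_{X,\underline R}$, so Fact~\ref{fact:Delta}(c) applies.
\end{proof}

Together with Theorem~\ref{thm:A}, the next result proves Theorem~\ref{thm:B}.

\begin{thm}\label{thm:adic}
If $M$ is $\fa$-adically finite, then
$$\NF(M)=\supp_R(\LL(M))\ssm\VE(\fa).$$
\end{thm}

\begin{proof}
Neither side meets $\VE(\fa)$, by Corollary~\ref{cor:converse}, so let $\p\notin\VE(\fa)$. Set $X=K(\p)\otimes M$ and $\widehat X=K(\p)\otimes\LL(M)$. By Fact~\ref{fact:adic}, we have $\widehat X\in\Dfb(\widehat R)$, $\widehat X\simeq\LL(X)$, and $X\simeq\RG(\widehat X)$. If an element annihilates the homology of a bounded complex, then some power of it acts as zero on that complex in $\D(R)$. Since $\LL$ and $\RG$ are $R$-linear, it follows that $\HH(X)$ is $\p$-null if and only if $\HH(\widehat X)$ is.

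The homology of $M$ is $\fa$-torsion, so $X_\p\simeq0$. By Lemma~\ref{lem:serre}, the module $\HH(X)$ is therefore $\p$-null if and only if $\p\notin\NF(M)$. On the other hand, $\HH(\widehat X)$ is finitely generated over $\widehat R$. So it is $\p$-null if and only if $R_\p\otimes_R\widehat X\simeq0$, that is, if and only if $\p\notin\supp_R(\LL(M))$.
\end{proof}

Recall that $Y\subseteq\spec(R)$ is closed in the constructible topology if and only if, for each $\p\notin Y$, there is an $s\notin\p$ such that $\VE(\p)\ssm\VE(s)$ misses $Y$.

\begin{prop}\label{prop:patch}
The sets $\NF(M)$ with $M\in\Db(R)$ are exactly the closed sets of the constructible topology. The same is true of the sets $\NP(M)$ with $M\in\D(R)$.
\end{prop}

\begin{proof}
Let $M\in\Db(R)$ and $\p\notin\NF(M)$. The complex $X=K(\p)\otimes M$ is bounded, so $s\HH(X)$ is finitely generated for a single $s\notin\p$. Let $\q\in\VE(\p)\ssm\VE(s)$. Then $X$ has $\q$-finite homology, and by Lemma~\ref{lem:serre}(b) so does each degree of $(R/\q)\lt X$. This complex has $(R/\q)\lt M$ as a summand, so $\q\notin\NF(M)$.

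Let $M\in\D(R)$ and $\p\notin\NP(M)$. The proof of Theorem~\ref{thm:unbounded}(a) gives an $s\notin\p$ such that $s^2$ annihilates $\HH(K(\p)\otimes\Delta(M,N))$ for all $N$. Thus $\VE(\p)\ssm\VE(s)$ misses every $\supp(\Delta(M,N))$, and so it misses $\NP(M)$.

Finally, let $Y$ be closed in the constructible topology, and set $M=\bigoplus_{\q\in Y}\kappa(\q)^{(\NN)}$. If $\p\in Y$, then $M/\p M$ has the summand $\kappa(\p)^{(\NN)}$, which is not $\p$-finite. If $\p\notin Y$, choose $s\notin\p$ lying in every $\q\in Y\cap\VE(\p)$. Since $(R/\p)\lt\kappa(\q)\simeq0$ for $\q\notin\VE(\p)$, this $s$ annihilates $\HH((R/\p)\lt M)$. Hence $\NF(M)=Y$. As $\supp(M)=Y$, Theorem~\ref{thm:unbounded}(b) gives $\NP(M)=Y$ as well.
\end{proof}

\begin{ex}
\begin{enumerate}[(a)]
\item The complex $M=\RG(R)$ is $\fa$-adically finite with $\LL(M)\simeq\widehat R$. The module $\widehat R/\p\widehat R$ is flat over $R/\p$, and it is nonzero exactly when $\p+\fa\neq R$. So $\NF(M)=\{\p\mid\fa\not\subseteq\p\text{ and }\p+\fa\neq R\}$. In particular, if $R$ is local, then the condition $\supp(V)\subseteq\VE(\fa)$ cannot be weakened for this $M$.
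\item Let $R=k[x,y]$ for a field $k$, and let $M=R\oplus\bigoplus_\m R/\m$, where $\m$ runs through the maximal ideals containing $x$. Directly from the definition, $\NF(M)$ consists of the single prime $(x)$. Theorem~\ref{thm:A} therefore applies to every $V$ whose support omits this prime, for instance to $V=k(x,y)$. Yet $M$ is not $\fa$-adically finite for any $\fa$.
\item Over $\mathbb Z$, let $M=\bigoplus_\ell\mathbb Z/\ell\mathbb Z$, where $\ell$ runs through the prime numbers. Then $\NF(M)=\{(0)\}$, although $M_\p$ is finitely generated over $\mathbb Z_\p$ for every $\p$. Thus $\p$-finiteness cannot be replaced by finite generation after localizing at $\p$.
\end{enumerate}
\end{ex}

\end{document}
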